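\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Ant}{Ant}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\id}{id}
\newcommand{\Mat}[2]{\mathrm{M}_{#2}(#1)}
\newcommand{\tw}[1]{{}^{\sigma}\!#1}

\title{Involutions of Matrix Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

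\begin{document}

\begin{abstract}
We determine all pairs of sets $S,T\subseteq\N$ for which there is a ring $R$ such that $\Mat{R}{n}$ has an involution exactly when $n\in S$ and an anti-automorphism exactly when $n\in T$. The only constraints are that $S\subseteq T$ and that both sets are closed under taking multiples. Moreover, $R$ can be taken to be an Azumaya algebra of any given degree $r\geq3$ over a regular domain of dimension $3$.

Once the action on the center is fixed, a descent theorem holds: for an Azumaya algebra over any commutative ring, the admissible $n$ include all large multiples of their greatest common divisor. We also show that the least odd $n$ for which $\Mat{A}{n}$ has an involution of the first kind can be any odd number, even if the Azumaya algebra $A$ is isomorphic to its opposite.
\end{abstract}

\maketitle

\section{Overview}

Rings have a unity, modules are right modules, and $\N=\{1,2,\dots\}$. We write $\proj R$ for the category of finitely generated projective $R$-modules, and $P^n$ for a direct sum of $n$ copies of $P$. If $P$ is a progenerator, we identify the centers of $R$ and $\End_R(P)$. The \emph{type} of an anti-automorphism is its restriction to the center. Thus, the involutions of the first kind are those of type $\id$.

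\medskip

For a ring $R$, put
\begin{align*}
\Ant(R)&=\{n\in\N : \Mat{R}{n}\text{ has an anti-automorphism}\},\\
\Inv(R)&=\{n\in\N : \Mat{R}{n}\text{ has an involution}\}.
\end{align*}
When only a given type $\sigma$ is allowed, we write $\Ant_\sigma(R)$ and $\Inv_\sigma(R)$. For a central simple algebra, each of these sets is either empty or $\N$, and $\Ant_{\id}=\Inv_{\id}$ by a theorem of Albert; see \cite[\S3]{KMRT}.

First \cite{Fi15a} introduced general bilinear forms in order to describe anti-automorphisms over arbitrary rings. As an application, he showed that $n\in\Ant(R)$ implies $1\in\Ant(R)$ if
\begin{equation}\label{EQ:cancel}
Q^n\cong R^n\quad\text{implies}\quad Q\cong R\qquad\text{for all $R$-modules $Q$;}
\end{equation}
see \cite[Th.~7.8]{Fi15a}. In \cite{Fi15b}, he proved that $n\in\Inv(R)$ implies $2\in\Inv(R)$ when $R$ is semilocal. Our main result describes everything that can happen without such assumptions.

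\begin{thm}\label{TH:main}
Let $S,T\subseteq\N$ and let $r\geq3$. The following are equivalent:
\begin{enumerate}
\item[(a)] $S=\Inv(R)$ and $T=\Ant(R)$ for some ring $R$.
\item[(b)] $S\subseteq T$, and both sets are closed under taking multiples.
\item[(c)] $S=\Inv(A)$ and $T=\Ant(A)$ for some split Azumaya algebra $A$ of degree $r$ over a regular noetherian domain of dimension $3$.
\end{enumerate}
\end{thm}

The bound on $r$ is sharp, since Azumaya algebras of degree $1$ or $2$ always have an involution. To give two instances, there is an Azumaya algebra $A$ that is not anti-isomorphic to itself although $\Mat{A}{n}$ has an involution for every $n>1$. There is another that is anti-isomorphic to itself, and for which $\Mat{A}{n}$ has an involution precisely when $n$ is composite.

These examples use many different types at once. Our second result shows that this is unavoidable: up to finitely many exceptions, a single type contributes a single arithmetic progression.

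\begin{thm}\label{TH:descent}
Let $A$ be an Azumaya algebra of constant degree over a commutative ring $C$, let $\sigma\in\Aut(C)$, and let $N$ be $\Ant_\sigma(A)$ or $\Inv_\sigma(A)$. If $N$ is nonempty, then it contains all sufficiently large multiples of $\gcd N$.
\end{thm}

In particular, if $\Mat{A}{m}$ and $\Mat{A}{n}$ have involutions of the first kind with $m,n$ coprime, then so does $\Mat{A}{k}$ for all large $k$. No finiteness assumption is made on $C$, and $2$ need not be invertible.

Under \eqref{EQ:cancel}, there are no exceptional values for anti-automorphisms. For involutions, their number is not bounded.

\begin{thm}\label{TH:threshold}
For every odd $n_0\geq3$, there is a split Azumaya algebra $A$ over a smooth affine $\R$-algebra such that $\Ant_{\id}(A)=\N$ and
\[
\Inv_{\id}(A)=\{n\in\N : n\text{ is even or }n\geq n_0\}.
\]
\end{thm}

These algebras satisfy \eqref{EQ:cancel} for all $n$; see Remark~\ref{RM:cancel}.

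\medskip

Much of the earlier work concerns the whole Morita class of $A$. Saltman \cite{Sa78} showed that every $2$-torsion Brauer class contains an algebra with an involution of the first kind. Knus, Parimala and Srinivas \cite{KPS} showed that doubling the degree suffices, and Auel, First and Williams \cite{AFW} that doubling may be necessary. Involutions of other types are treated in \cite{FW}. The algebra provided by these existence theorems need not be a matrix ring over $A$. Division algebras having an anti-automorphism but no involution were constructed in \cite{MST}; they realize the pair $(S,T)=(\emptyset,\N)$.

While Theorem~\ref{TH:main} is a complete classification, Theorem~\ref{TH:descent} determines the sets of a fixed type only up to finitely many elements. We do not classify the possible exceptions.

\medskip

Section~\ref{SEC:forms} translates the problem into the language of forms, and section~\ref{SEC:descent} proves Theorem~\ref{TH:descent}. In section~\ref{SEC:ring}, we build a commutative ring whose automorphisms act on a prescribed labelled tree. It is used in section~\ref{SEC:realization} to prove Theorem~\ref{TH:main}. Section~\ref{SEC:examples} contains the examples of Theorem~\ref{TH:threshold}.

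\section{Dualities and Bilinear Forms}\label{SEC:forms}

In this section, $R$ is any ring. We need the correspondence of \cite[Th.~5.7]{Fi15a} only for progenerators. In that case, it is convenient to replace the double module in which a form takes its values with the associated functor (denoted $[1]$ in \cite{Fi15a}).

\begin{dfn}
A \emph{duality} is a contravariant additive equivalence $D$ from $\proj R$ to itself. It has \emph{type} $\sigma$ if $D(cf)=\sigma(c)D(f)$ for all morphisms $f$ and central $c\in R$.

A \emph{hermitian duality} is a duality together with a natural isomorphism $\omega:\id\to DD$ such that $D(\omega_P)\omega_{DP}=\id_{DP}$. Relative to it, we say that $P$ \emph{carries a form} if there is an isomorphism $b:P\to DP$ with $D(b)\omega_P=b$.
\end{dfn}

Modules carrying a form are closed under direct sums, and $P\oplus DP$ always carries one, namely the hyperbolic form.

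\begin{lem}\label{LM:corr}
Let $P$ be a progenerator and $W=\End_R(P)$.
\begin{enumerate}
\item[(i)] The anti-automorphisms of $W$ of type $\sigma$ are the maps $w\mapsto b^{-1}D(w)b$, where $D$ is a duality of type $\sigma$ and $b:P\to DP$ is an isomorphism.
\item[(ii)] $W$ has an involution of type $\sigma$ if and only if $P$ carries a form relative to some hermitian duality of type $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The map in (i) is an anti-automorphism of type $\sigma$, and it is an involution if $D(b)\omega_P=b$. For the converses, Morita equivalence allows us to assume $P=R=W$. Given an anti-automorphism $\alpha$, let $DQ=\Hom_W(Q,W)$ with the action $(fw)(q)=\alpha^{-1}(w)f(q)$, and put $b(y)(x)=\alpha^{-1}(y)x$. Then $D(w)b=b\,\alpha(w)$. If $\alpha$ is an involution, this is the usual hermitian duality of $(W,\alpha)$, and $b$ is the form $\langle1\rangle$.
\end{proof}

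\begin{example}\label{EX:comm}
Let $C$ be commutative and $\sigma\in\Aut(C)$. Write $\tw{Q}=Q\otimes_{C,\sigma}C$ and $Q^\vee=\Hom_C(Q,C)$. Then $Q\mapsto\tw{Q}^\vee$ is a duality of type $\sigma$, and isomorphisms $Q\to\tw{Q}^\vee$ are the same as regular $\sigma$-sesquilinear forms on $Q$. When $Q$ is a progenerator, such a form induces an anti-automorphism of $\End_C(Q)$. This is an involution if $\sigma^2=\id$ and the form is hermitian.
\end{example}

The next lemma lets us pass from $K_0$ to modules. It goes back to Lam \cite{La76}.

\begin{lem}\label{LM:Lam}
Let $Q,B$ be progenerators with $[Q]=k[B]$ in $K_0(R)$, where $k\in\N$. Then $Q^j\cong B^{jk}$ for all large $j$.
\end{lem}

\begin{proof}
Choose $a$ with $Q\oplus B^a\cong B^{k+a}$, and $b$ such that $B^a$ is a summand of $Q^b$. Then $Q^b\oplus Q\cong Q^b\oplus B^k$, so $Q^{b+c}\cong Q^b\oplus B^{ck}$ for all $c$. When $ck\geq a$, the latter is isomorphic to $B^{(b+c)k}$.
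\end{proof}

\section{Descent for a Fixed Type}\label{SEC:descent}

Throughout this section, $A$ is an Azumaya algebra of degree $r$ over $C$. The group $K_0(A)$ is a module over $K_0(C)$, so $\Pic(C)$ acts on it. A module in $\proj A$ whose rank over $C$ is everywhere positive is a progenerator.

Involutions on different matrix rings over $A$ may come from different dualities, so their forms cannot simply be added or subtracted. We therefore begin by comparing dualities.

\begin{lem}\label{LM:compare}
Let $D,D'$ be dualities of $\proj A$ of type $\sigma$.
\begin{enumerate}
\item[(i)] For $L\in\Pic(C)$, we have $D(Q\otimes_CL)\cong DQ\otimes_C\tw{L}^{-1}$, naturally in $Q$.
\item[(ii)] There is $L\in\Pic(C)$ such that $D'\cong D(-)\otimes_CL$.
\item[(iii)] If $D(A^m)\cong A^m$ and $D'(A^n)\cong A^n$ for some $m,n\in\N$, then this $L$ has finite order.
\item[(iv)] If $D$ and $D'$ are hermitian, then $\tw{L}\cong L$.
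\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $L$ as the image of an idempotent $e\in\Mat{C}{k}$. The functor $D$ takes the endomorphism $e$ of $Q^k$ to the endomorphism $\sigma(e)^T$ of $(DQ)^k$. Now take images.

(ii) The $C$-linear equivalence $D'D^{-1}$ is given by tensoring with an invertible $A$-bimodule on which $C$ acts centrally. Since $A$ is Azumaya, $L\mapsto A\otimes_CL$ is an equivalence from $C$-modules to $C$-central $A$-bimodules, and it respects tensor products \cite[Ch.~III, \S5]{Kn91}. Hence our bimodule is $A\otimes_CL$ for a unique $L\in\Pic(C)$.

(iii) We have $A^{mn}\cong D'(A^{mn})\cong A^{mn}\otimes_CL$. Taking determinants over $C$ shows that $L^{\otimes mnr^2}$ is trivial.

(iv) By (i), $\id\cong D'D'\cong(-)\otimes_C\tw{L}^{-1}\otimes_CL$. Apply the uniqueness in the proof of~(ii).
\end{proof}

\begin{lem}\label{LM:local}
Let $p$ be a prime and let $L\in\Pic(C)$ have finite order prime to $p$. Then $L$ acts trivially on $K_0(A)\otimes\Z_{(p)}$.
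\end{lem}

\begin{proof}
Elements of rank $0$ in $K_0(C)$ are nilpotent \cite[Ch.~IX, \S4]{Ba68}. If $j$ is the order of $L$, then $0=[L]^j-1=([L]-1)(j+z)$ with $z$ nilpotent. The element $j+z$ is a unit in $K_0(C)\otimes\Z_{(p)}$.
\end{proof}

Given a hermitian duality $D$, let $\mathcal{H}_D$ be the subgroup of $K_0(A)$ generated by the classes of modules that carry a form. Then $D$ fixes $\mathcal{H}_D$ pointwise, and $(1+D)K_0(A)\subseteq\mathcal{H}_D$.

\begin{lem}\label{LM:effective}
Let $B$ be a progenerator and $d\in\N$. If $d[B]\in\mathcal{H}_D$, then $B^{kd}$ carries a form for all large $k$.
\end{lem}

\begin{proof}
Write $d[B]=[Q_1]-[Q_2]$, where $Q_1,Q_2$ carry forms, and choose $Q_3$ and $a\in\N$ with $Q_2\oplus Q_3\cong B^{ad}$. Then $D$ fixes $d[B]$ and $[Q_3]$. Therefore, the modules
\[
Q_1\oplus Q_2\oplus Q_3\oplus DQ_3\qquad\text{and}\qquad B^d\oplus D(B^d)
\]
have classes $(2a+1)d[B]$ and $2d[B]$. Both are progenerators and carry forms. By Lemma~\ref{LM:Lam}, the set of $k$ for which $B^{kd}$ carries a form contains $(2a+1)j$ and $2j$ for all large $j$. It is thus an additive semigroup with greatest common divisor $1$, so it contains all large integers.
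\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:descent}]
Let $d=\gcd N$. For each $n\in N$, Lemma~\ref{LM:corr} provides a duality $D_n$ of type $\sigma$ with $D_n(A^n)\cong A^n$. If $N=\Inv_\sigma(A)$, we choose $D_n$ hermitian and such that $A^n$ carries a form.

Pick $m\in N$ with $m/d$ odd and set $D=D_m$. For each prime $p$ dividing $m/d$, pick $n_p\in N$ with $p\nmid n_p/d$. By Lemma~\ref{LM:compare}, $D_{n_p}\cong D(-)\otimes L_p$ with $L_p$ of finite order. Let $\Lambda\in\Pic(C)$ be the product, over these $p$, of the $p$-primary component of $L_p$. The order of $\Lambda$ is odd. We claim that
\begin{equation}\label{EQ:fixed}
\Lambda\cdot D(d[A])=d[A]\qquad\text{in }K_0(A).
\end{equation}
This can be checked in $K_0(A)\otimes\Z_{(p)}$ for each prime $p$, where Lemma~\ref{LM:local} applies. If $p\nmid m/d$, then $\Lambda$ acts trivially, and \eqref{EQ:fixed} follows from $D(m[A])=m[A]$. If $p\mid m/d$, then $\Lambda$ acts as $L_p$, and \eqref{EQ:fixed} follows from $L_p\cdot D(n_p[A])=n_p[A]$.

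Suppose $N=\Ant_\sigma(A)$, and let $D'=D(-)\otimes\Lambda$. By \eqref{EQ:fixed} and Lemma~\ref{LM:Lam}, $D'(A^{jd})\cong A^{jd}$ for all large $j$. So $jd\in N$ for all large $j$.

Suppose $N=\Inv_\sigma(A)$. By Lemma~\ref{LM:compare}(iv), $\sigma$ fixes each $L_p$, and hence fixes $\Lambda$. Let $L$ be a power of $\Lambda$ with $L^{\otimes2}\cong\Lambda^{-1}$, and put $B=A\otimes_CL$. By Lemma~\ref{LM:compare}(i) and \eqref{EQ:fixed},
\[
D(d[B])=L^{-1}\Lambda^{-1}\cdot d[A]=d[B].
\]
Hence $2d[B]=(1+D)(d[B])\in\mathcal{H}_D$. Lemma~\ref{LM:local} with $p=2$ gives an odd $u$ with $u[B]=u[A]$, so also $um[B]=um[A]\in\mathcal{H}_D$. Since $\gcd(2d,um)=d$, we get $d[B]\in\mathcal{H}_D$. By Lemma~\ref{LM:effective}, $B^{kd}$ carries a form for all large $k$. Finally, $\End_A(B^{kd})\cong\Mat{A}{kd}$ as $C$-algebras, so $kd\in N$ by Lemma~\ref{LM:corr}.
\end{proof}

\section{A Ring Whose Automorphisms Act on a Tree}\label{SEC:ring}

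Fix subsets $S\subseteq T\subseteq\N$. In this section, we construct the center of the algebra in Theorem~\ref{TH:main}(c). To exclude anti-automorphisms of \emph{every} type, we must control how an arbitrary ring automorphism acts on a certain line bundle.

Two known devices are used. Curves without automorphisms serve to encode a graph in a field, as in \cite{MPSS}; here the edges are recorded in the Brauer group. Relations are imposed on a class group by deleting points from a curve, as in \cite{Ro76}.

\medskip

Let $G$ be the free product of cyclic groups $\langle g_t\rangle$, $t\in T$, where $g_t$ has order $2$ if $t\in S$ and infinite order otherwise. Let $\veps:G\to\{\pm1\}$ be the homomorphism with $\veps(g_t)=-1$ for all $t$. The graph with vertex set $G$ and edges $\{g,gg_t\}$ is a tree. We give the edge $\{g,gg_t\}$ the \emph{label} $t$.

Let $X$ be a smooth projective geometrically connected curve over $\Q$, of genus at least $2$, with a rational point $\infty$ and with trivial geometric automorphism group. A general plane quartic through a given rational point will do. Let $J$ be its Jacobian. Choose a nonconstant $w\in\Q(X)$, and functions $u_t,v_t$ ($t\in T$) of the form $w-c$, where the numbers $c\in\Q$ are all distinct and are not branch values of $w$. The zeros of these functions are simple, and at a zero of one of them, all the others are units.

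Let $F_0$ be the function field of $X^G$, that is, the union of the function fields of the finite subproducts. The projections are points $p_g\in X(F_0)$. For $t\in T$ and distinct $g,h\in G$, consider the quaternion class
\[
\beta(t,g,h)=\bigl(u_t(p_g),\,v_t(p_h)\bigr)\in\Br(F_0).
\]
Let $F_1$ be the free compositum over $F_0$ of the function fields of the conics
\[
u_t(p_g)Y^2+v_t(p_{gg_t})Z^2=1\qquad(g\in G,\ t\in T),
\]
and let $F=F_1(s)$ with $s$ an indeterminate. The group $G$ acts on $F$: an element $\gamma$ sends $p_g$ to $p_{\gamma g}$, permutes the coordinates of the conics accordingly, and fixes $s$. It acts on $F(X)$ through $F$.

\begin{lem}\label{LM:edges}
The class $\beta(t,g,h)$ splits over $F_1$ if and only if $h=gg_t$.
\end{lem}

\begin{proof}
By Witt's theorem, the Brauer kernel of the function field of a conic is generated by the class of the conic. Thus, the kernel of $\Br(F_0)\to\Br(F_1)$ is generated by the classes $\beta(t,g,gg_t)$. It remains to see that all the $\beta(t,g,h)$ are linearly independent over $\Z/2$.

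Take a finite sum of distinct such classes, and fix a pair $(t,g)$ occurring in it. Let $z$ be a zero of $u_t$. The residue of the sum along the divisor $p_g=z$ is the square class of $\prod_hv_t(p_h)$, where $h$ ranges over the elements for which $\beta(t,g,h)$ occurs. This product vanishes to order $1$ along the divisor where one such $p_h$ is a zero of $v_t$. So it is not a square, and the sum is nonzero.
\end{proof}

By Riemann--Roch, for a fixed large $a$, there is a function $f_1$ on $X_{F_0}$ with pole divisor exactly $p_1+a\infty$. (Here, the index $1$ is the identity of $G$.) Put $f_g=g(f_1)$ and
\[
h_{g,t}=(f_gf_{gg_t})^t-s\ \in F(X).
\]
The zero scheme of $h_{g,t}$ is the generic fiber of $(f_gf_{gg_t})^t:X_{F_1}\to\mathbb{P}^1_{F_1}$. It is therefore a single reduced closed point $z_{g,t}$ of $X_F$, lying over the generic point of $X_{F_1}$, and
\begin{equation}\label{EQ:div}
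\operatorname{div}(h_{g,t})=z_{g,t}-t(p_g+p_{gg_t})-2at\,\infty.
\end{equation}

Let $C_0\subseteq F(X)$ be the ring of functions that are regular away from $\infty$ and the points $z_{g,t}$. It is stable under $G$. As an overring of the coordinate ring of $X_F-\{\infty\}$, it is a Dedekind domain. Its maximal ideals are the closed points that were not deleted, and these include all the $p_g$. Its Picard group $M$, which we write additively, is the quotient of $\Pic(X_F)$ by the deleted points. Writing $x_g=[p_g-\infty]\in J(F)$, we obtain from \eqref{EQ:div} that
\[
M=J(F)\big/\bigl\langle t(x_g+x_{gg_t}) : g\in G,\ t\in T\bigr\rangle.
\]
Let $L_g$ be the fractional ideal $\mathcal{O}(p_g)$ of $C_0$. Its class in $M$ is $x_g$.

\begin{lem}\label{LM:Pic}
\textup{(i)} There is a homomorphism $\delta:M\to\End(J)$ with $\delta(x_g)=\veps(g)$ for all $g\in G$.

\textup{(ii)} Let $n\in\N$ and $\gamma\in G$ satisfy $n(x_1+x_\gamma)=0$ in $M$. Then $\gamma\neq1$, and every label on the path from $1$ to $\gamma$ divides $n$.
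\end{lem}

\begin{proof}
Maps from a conic or a line to an abelian variety are constant, so $J(F)=J(F_0)$. An element of $J(F_0)$ is a rational map from a finite subproduct of $X^G$ to $J$, and is therefore a morphism. Setting all coordinates but the $g$-th equal to $\infty$, we get a morphism $X\to J$, and thus an endomorphism of $J$. This defines homomorphisms $\delta_g:J(F)\to\End(J)$, almost all of which vanish on any given element. We have $\delta_g(x_g)=1$ and $\delta_g(x_h)=0$ for $h\neq g$. In particular, the $x_g$ are $\Z$-linearly independent in $J(F)$. The map $\sum_g\veps(g)\delta_g$ kills the relations defining $M$, which proves (i).

For (ii), applying $\delta$ gives $\veps(\gamma)=-1$, so $\gamma\neq1$. Identify the span of the $x_g$ in $J(F)$ with the group of $0$-chains of the tree, by matching $\veps(g)x_g$ with the vertex $g$. Up to sign, the defining relations are the boundaries of the chains $t\cdot e$, with $e$ an edge labelled $t$, and $n(x_1+x_\gamma)$ is the boundary of $n$ times the path from $1$ to $\gamma$. The boundary map of a tree is injective, so the claim follows.
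\end{proof}

We can now define the desired ring:
\[
C=C_0[y_1,y_2,y_3]/\bigl(y_1y_2-y_3(1-y_3)\bigr).
\]
It is smooth over $C_0$ with geometrically integral fibers of dimension $2$, so it is a regular noetherian domain of dimension $3$. Its field of fractions is $\Omega=F(X)(y_1,y_3)$.

\begin{prp}\label{PR:aut}
There is a homomorphism $\Aut(C)\to G$, $\sigma\mapsto\gamma_\sigma$, such that
\[
\tw{(L_1\otimes_{C_0}C)}\cong L_{\gamma_\sigma}\otimes_{C_0}C\qquad\text{for all }\sigma\in\Aut(C).
\]
\end{prp}

\begin{proof}
Let $\xi\in X(C)\subseteq X(\Omega)$ be the point $\Spec C\to X_F\to X$. Over any field $k\supseteq\Q$, a nonconstant map $X_k\to X_k$ is an automorphism by the Hurwitz formula, and hence is the identity. Thus, passing from $k$ to $k(X)$ adds exactly one point to $X$. Passing to the function field of a conic or a line adds none. Since $\Omega$ is a union of towers of such extensions of $\Q$,
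\[
X(\Omega)=X(\Q)\sqcup\{p_g : g\in G\}\sqcup\{\xi\}.
\]

Any $\sigma\in\Aut(C)$ extends to $\Omega$, and so permutes $\{p_g\}\cup\{\xi\}$. Each of these points is an embedding $\Q(X)\to\Omega$. The image of $p_g$ lies in $F\subseteq C$. The image of $\xi$ does not lie in $C$, because a function in $\Q(X)$ with a pole other than $\infty$ is not in $C_0=C\cap F(X)$. Hence $\sigma\xi=\xi$, and $\sigma p_g=p_{\pi(g)}$ for a permutation $\pi$ of $G$.

The field $\Omega$ is the function field of a smooth $F_1$-variety with a rational point, so $\Br(F_1)\to\Br(\Omega)$ is injective. As $\beta(t,g,gg_t)$ splits over $\Omega$, so does its image $\beta(t,\pi(g),\pi(gg_t))$ under $\sigma$. By Lemma~\ref{LM:edges}, $\pi(gg_t)=\pi(g)g_t$ for all $g$ and $t$. Therefore, $\pi$ is left multiplication by $\gamma_\sigma:=\pi(1)$, and $\sigma\mapsto\gamma_\sigma$ is a homomorphism.

Finally, $L_g\otimes C$ is the pullback of $\mathcal{O}(\Delta)$ along $(p_g,\xi):\Spec C\to X\times X$, where $\Delta$ is the diagonal. Since $\sigma$ takes $(p_1,\xi)$ to $(p_{\gamma_\sigma},\xi)$, we are done.
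\end{proof}

We also need $K_0(C)$. Consider the idempotent
\[
e=\begin{bmatrix}y_3&y_1\\ y_2&1-y_3\end{bmatrix}\in\Mat{C}{2},
\]
and let $H$ and $H'\cong H^\vee$ be its image and kernel. The line $H\subseteq C^2$ defines a map $\Spec C\to\mathbb{P}^1_{C_0}$. This is a bundle of affine lines, since a point of a fiber is a complement of the given line. By homotopy invariance and the projective bundle theorem \cite{Qu73},
\begin{equation}\label{EQ:K0}
K_0(C)=\Z\oplus M\oplus\Z\eta\oplus M\eta,\qquad\eta=[H]-1,\qquad\eta^2=0,\quad M\cdot M=0.
\end{equation}
Every invertible $C$-module has the form $L\otimes_{C_0}H^{\otimes j}$. Its class is $(1+\ell)(1+j\eta)$, where $\ell\in M$ is the class of $L$. Dualizing is the ring automorphism of $K_0(C)$ that changes the signs of $\eta$ and of all $\ell\in M$.

\section{The Realization Theorem}\label{SEC:realization}

Keep the notation of the previous section, and let $r\geq3$. Define
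\[
P=(L_1\otimes_{C_0}H)\oplus H'\oplus C^{r-2},\qquad A=\End_C(P).
\]
Then $A$ is a split Azumaya algebra of degree $r$, and $\Mat{A}{n}=\End_C(P^n)$. In the notation of \eqref{EQ:K0},
\[
[P]=r+x_1+x_1\eta.
\]
The two nonconstant terms have different roles. The first forces $\veps(\gamma_\sigma)=-1$ for every anti-automorphism of type $\sigma$. The second is unaffected by the twists that can occur, and so detects the order of $x_1+x_{\gamma_\sigma}$.

\begin{prp}\label{PR:exist}
We have $T\subseteq\Ant(A)$ and $S\subseteq\Inv(A)$.
\end{prp}

\begin{proof}
Let $t\in T$. Let $\sigma\in\Aut(C)$ act as $g_t$ on $C_0$, exchange $y_1$ and $y_2$, and fix $y_3$. If $t\in S$, then $\sigma^2=\id$.

Since $\sigma(e)^T=e$, the summands $H$ and $H'$ of $C^2$ are orthogonal, on both sides, for the form $\sigma(v_1)w_1+\sigma(v_2)w_2$. Thus, each of $H$, $H'$ and $C$ has a regular $\sigma$-sesquilinear form, which is hermitian if $t\in S$.

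Let $I$ be the $t$-th power of the fractional ideal $L_1$. By \eqref{EQ:div}, $g_t(I)\,I=h_{1,t}C_0$. Hence
\[
(v,w)\mapsto g_t(v)\,w\,h_{1,t}^{-1}
\]
is a regular $g_t$-sesquilinear form on $I$. If $t\in S$, then $g_t$ fixes $h_{1,t}$, so this form is hermitian as well.

By Steinitz's theorem, the direct sum of $t$ copies of $L_1$ is isomorphic to $I\oplus C_0^{t-1}$. Therefore,
\[
P^t\cong(I\otimes_{C_0}H)\oplus H^{t-1}\oplus(H')^t\oplus C^{t(r-2)}.
\]
Taking tensor products and orthogonal sums of the forms above, we obtain a regular $\sigma$-sesquilinear form on $P^t$, hermitian if $t\in S$. Now apply Example~\ref{EX:comm}.
\end{proof}

\begin{prp}\label{PR:nonexist}
Every $n\in\Ant(A)$ is a multiple of an element of $T$, and every $n\in\Inv(A)$ is a multiple of an element of $S$.
\end{prp}

\begin{proof}
Let $\alpha$ be an anti-automorphism of $\End_C(P^n)$, let $\sigma$ be its type, and put $\gamma=\gamma_\sigma$. By Lemma~\ref{LM:corr}(i) and Lemma~\ref{LM:compare}(ii), both applied to the ring $C$, there is an invertible $C$-module $U$ such that
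\begin{equation}\label{EQ:selfdual}
P^n\cong(\tw{P}^\vee\otimes_CU)^n.
\end{equation}
Write $[U]=(1+\ell)(1+j\eta)$ and $[\tw{H}]=(1+m)(1+k\eta)$, with $\ell,m\in M$ and $j,k\in\Z$. The ring automorphism of $K_0(C)$ induced by $\sigma$ sends $\eta$ to $m+k\eta+km\eta$. By Proposition~\ref{PR:aut}, it sends $x_1$ to $x_\gamma$. Since $M\cdot M=0$, we get
\[
[\tw{P}]=r+x_\gamma+kx_\gamma\eta,\qquad[\tw{P}^\vee]=r-x_\gamma+kx_\gamma\eta.
\]

We compare the classes of the two sides of \eqref{EQ:selfdual} in \eqref{EQ:K0}. The component in $\Z\eta$ gives $nrj=0$, so $j=0$. The components in $M$ and $M\eta$ then give
\begin{equation}\label{EQ:two}
n(x_1+x_\gamma)=nr\ell,\qquad n(x_1-kx_\gamma)=0.
\end{equation}
Apply the map $\delta$ of Lemma~\ref{LM:Pic}. As $\End(J)$ is torsion-free,
\[
1+\veps(\gamma)=r\,\delta(\ell),\qquad k\,\veps(\gamma)=1.
\]
Multiplication by $2$ does not kill the $r$-torsion of $J$, because $r\geq3$. So $2\notin r\End(J)$. It follows that $\veps(\gamma)=-1$ and $k=-1$. The second equation in \eqref{EQ:two} now reads $n(x_1+x_\gamma)=0$. By Lemma~\ref{LM:Pic}(ii), the path from $1$ to $\gamma$ is nonempty and all its labels divide $n$. This proves the first claim.

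If $\alpha$ is an involution, then $\sigma^2=\id$, so $\gamma$ has order $2$. An element of finite order in a free product is conjugate into a factor. Hence $\gamma$ is conjugate to $g_t$ for some $t\in S$. Then $g_t$ occurs in the reduced word of $\gamma$, so $t$ is a label on the path, and $t\mid n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
The implication (c)$\Rightarrow$(a) is trivial. If $\alpha$ is an anti-automorphism (resp.\ involution) of a ring $W$, then $(w_{ij})\mapsto(\alpha(w_{ji}))$ is one of $\Mat{W}{k}$; this gives (a)$\Rightarrow$(b). Propositions~\ref{PR:exist} and~\ref{PR:nonexist} give (b)$\Rightarrow$(c).
\end{proof}

\begin{remark}
Let $t\in S$, and let $\sigma$ be as in the proof of Proposition~\ref{PR:exist}. Then $\gamma_\sigma=g_t$, and the two proofs above show that $\Ant_\sigma(A)=\Inv_\sigma(A)=t\N$. Thus, every positive integer occurs as $\gcd N$ in Theorem~\ref{TH:descent}.
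\end{remark}

\section{Counterexamples}\label{SEC:examples}

We finish by proving Theorem~\ref{TH:threshold}, which shows that the words ``sufficiently large'' cannot be dropped from Theorem~\ref{TH:descent}. The obstruction here is not a class in $K_0$. It is a congruence between signatures, which forces a symmetric form to have a large rank.

Let $k$ be a positive multiple of $4$. From now on,
\[
C=\R[x_0,\dots,x_{2k}]/(x_0^2-x_1^2-\dots-x_{2k}^2-1).
\]
This is a smooth domain of dimension $2k$. It has $\Pic(C)=0$, since the Picard group of the projective closure of $\Spec C$ is generated by the hyperplane at infinity. We will use two standard facts \cite[Ch.~IV]{Ba68}. A projective $C$-module of rank greater than $2k$ has $C$ as a summand (Serre), and it is determined up to isomorphism by its class in $K_0(C)$ (Bass).

The complex points of $\Spec C$ contain the sphere
\[
\Sigma=\{(y_0,iy_1,\dots,iy_{2k}) : y_j\in\R,\ \textstyle\sum y_j^2=1\}.
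\]
Complex conjugation acts on $\Sigma$ by $(y_0,y)\mapsto(y_0,-y)$. Its fixed points are the real points $o_\pm=(\pm1,0,\dots,0)$. Each $Q\in\proj C$ gives a complex vector bundle $Q_\Sigma$ on $\Sigma$. Let $\kappa(Q)\in\widetilde{K}(\Sigma)\cong\Z$ be its reduced class.

The next proof passes from symmetric forms to equivariant bundles, as in \cite{KSW}.

\begin{lem}\label{LM:signature}
Let $b$ be a regular symmetric bilinear form on $Q\in\proj C$, with signatures $s_\pm$ at $o_\pm$. Then
\[
s_+-s_-\equiv2^k\kappa(Q)\pmod{2^{k+1}}.
\]
\end{lem}

\begin{proof}
Conjugation lifts to an antilinear involution $\tau$ of $Q_\Sigma$ with $b(\tau v,\tau w)=\overline{b(v,w)}$. Choose a hermitian metric with $\langle\tau v,\tau w\rangle=\overline{\langle v,w\rangle}$, and define an antilinear bundle map $\Phi$ by $b(v,w)=\langle v,\Phi w\rangle$. Then $\Phi$ commutes with $\tau$, and the symmetry of $b$ makes $\Phi^2$ positive definite. Hence $\iota=\Phi\,(\Phi^2)^{-1/2}$ is an antilinear involution commuting with $\tau$. The form $b$ is positive definite on the $1$-eigenspace of $\iota$ and negative definite on its $(-1)$-eigenspace.

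It follows that $\tau\iota$ makes $Q_\Sigma$ into a $\Z/2$-equivariant complex vector bundle. At $o_\pm$, the map $\tau\iota$ acts as $\iota$ on the real fiber, so its trace is $s_\pm$.

As a $\Z/2$-space, $\Sigma$ is the one-point compactification of $\mathbb{C}^k$ with the action $-1$, where $o_+$ is the origin and $o_-$ is the point at infinity. Let $\chi$ be the sign character. By equivariant Bott periodicity \cite{At68}, the classes vanishing at $o_-$ form a free module over $\Z\oplus\Z\chi$ on the Thom class $\lambda$. This class restricts to $(1-\chi)^k$ at $o_+$, and it generates $\widetilde{K}(\Sigma)$ once the action is forgotten. Write
\[
[Q_\Sigma]-[Q_\Sigma|_{o_-}]=(a+a'\chi)\lambda,\qquad a,a'\in\Z.
\]
Forgetting the action gives $\kappa(Q)=\pm(a+a')$. Taking traces at $o_+$ gives $s_+-s_-=2^k(a-a')$.
\end{proof}

\begin{example}\label{EX:Clifford}
Since $8\mid2k$, there are pairwise anticommuting real symmetric matrices $\gamma_0,\dots,\gamma_{2k}$ of size $2^k$ with $\gamma_j^2=1$; see \cite{ABS}. The matrix
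\[
u=x_0\gamma_0+\sum_{j\geq1}x_j\gamma_0\gamma_j\in\Mat{C}{2^k}
\]
satisfies $u^2=1$, and $\gamma_0u$ is symmetric. Thus, $E=\ker(u-1)$ is an orthogonal summand of $C^{2^k}$ for the regular symmetric form $v^T\gamma_0w$. The fiber of $E$ at $o_\pm$ is the $(\pm1)$-eigenspace of $\gamma_0$. So $E$ has rank $2^{k-1}$ and signatures $s_\pm=\pm2^{k-1}$. By Lemma~\ref{LM:signature}, $\kappa(E)$ is odd.
\end{example}

Let $\zeta=[E]-2^{k-1}\in K_0(C)$. This class is fixed by dualizing. For every $j\geq0$ and $\rho\geq2k$, Serre's theorem, applied to $E^j\oplus C^\rho$, yields a projective module of class $\rho+j\zeta$.

\begin{prp}\label{PR:bounds}
Let $r>2k$ be odd, let $P$ be a projective $C$-module of class $r+\zeta$, and put $A=\End_C(P)$. Then:
\begin{enumerate}
\item[(i)] $\Ant_{\id}(A)=\N$, and $\Inv_{\id}(A)$ contains all even numbers.
\item[(ii)] If $n$ is odd and $nr\geq2^{k-1}+4k$, then $n\in\Inv_{\id}(A)$.
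\item[(iii)] If $n$ is odd and $nr<2^{k-1}$, then $n\notin\Inv_{\id}(A)$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) By Bass's theorem, $P\cong P^\vee$. So $1\in\Ant_{\id}(A)$, and $P^2\cong P\oplus P^\vee$ carries the hyperbolic form.

(ii) Let $Q$ have class $2k+\frac{n-1}{2}\zeta$. The module
\[
E\oplus(Q\oplus Q^\vee)\oplus C^{\,nr-2^{k-1}-4k}
\]
has a regular symmetric form, and its class is $nr+n\zeta$. It is isomorphic to $P^n$ by Bass's theorem.

(iii) Suppose $\End_C(P^n)$ has an involution of the first kind. Since $\Pic(C)=0$, Lemmas~\ref{LM:corr}(i) and~\ref{LM:compare}(ii) show that it is adjoint to a regular $C$-valued bilinear form $b$ on $P^n$. As its square is the identity, the transpose of $b$ equals $cb$ for some $c\in C$ with $c^2=1$. So $c=\pm1$, and $c=1$ because the rank $nr$ is odd. Now $\kappa(P^n)=n\kappa(E)$ is odd, so Lemma~\ref{LM:signature} gives
\[
2^k\leq|s_+-s_-|\leq2nr,
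\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:threshold}]
For $k$ large enough, there is an odd $r>2k$ with
\[
\frac{2^{k-1}+4k}{n_0}\leq r<\frac{2^{k-1}}{n_0-2}\,.
\]
Apply Proposition~\ref{PR:bounds}.
\end{proof}

\begin{remark}\label{RM:cancel}
(i) By Swan's computation \cite{Sw85}, the reduced group $\widetilde{K}_0(C)$ of the affine quadric $C$ is cyclic. It is infinite since $\kappa(E)\neq0$, so $K_0(C)$ is torsion-free. By Bass's theorem, $Q^n\cong P^n$ then implies $Q\cong P$. In other words, the algebras of Proposition~\ref{PR:bounds} satisfy \eqref{EQ:cancel} for all $n$.

(ii) Conversely, let $R$ be any ring satisfying \eqref{EQ:cancel} for all $n$. If $R^n$ carries a form relative to a hermitian duality $D$, then $DR\cong R$. So $R^2\cong R\oplus DR$ and $R^{n+2}$ carry forms too. Therefore, if $\Inv_\sigma(R)$ contains an odd number and is not $\N$, it has the shape described in Theorem~\ref{TH:threshold}. That theorem realizes all of these sets.

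(iii) Taking $r=2k+1$ shows that the least odd element of $\Inv_{\id}(A)$ can grow exponentially with the dimension of $C$, although all the modules involved are determined by their classes in $K_0(C)$.
\end{remark}

The following questions are not answered here:
\begin{itemize}
\item Exactly which sets occur as $\Inv_{\id}(A)$ for an Azumaya algebra $A$? By Theorem~\ref{TH:descent}, a nonempty one is a cofinite subset of some $d\N$, and it is closed under taking multiples.
\item Can the dimension in Theorem~\ref{TH:main}(c) be lowered to $2$?
\end{itemize}

\end{document}
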